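\documentclass[twocolumn,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dark energy from an Ising fluid in phase coexistence on an elastic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive dark energy from an interacting Ising fluid whose sites are the cells of a comoving elastic network, an occupied cell being heavier and larger than an empty one. We eliminate the network exactly, at finite strain, and prove that the longitudinal sound speed vanishes over a range of scale factors if and only if the entropy is below its value at the Ising critical point. In this range, which can be arbitrarily long, the density is exactly a cubic polynomial in $1+z$. Without rigidity the fluid coincides with the $\Lambda$CDM dark sector, perturbations included. With rigidity, the inferred equation of state can cross $\omega=-1$, and does so from below. The background is ghost free, gradient stable and causal at every redshift. Conversely, every stable isotropic solid with positive mass and tension and with identically vanishing longitudinal sound speed is such an Ising network. Finally, we obtain the growth factor by quadrature and relate the jerk to the gravitational slip and the graviton mass. All results are analytic, and no fit to data is performed.
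\end{abstract}

\maketitle

\section{Introduction}

Type Ia supernovae revealed that the cosmic expansion accelerates \cite{SN}. The $\Lambda$CDM model attributes this to a constant vacuum energy of unknown origin, and many forms of dark energy (DE) have been proposed in its place \cite{Copeland}. The DESI baryon acoustic oscillation data, combined with supernovae and the microwave background, now favor an equation of state (EoS) that passes from $\omega<-1$ to $\omega>-1$ \cite{DESI}.

Luongo and Tommasini \cite{LT} suggested that DE is an Ising lattice fluid. Their EoS is approximate, reaches $\Lambda$CDM only as a limiting case, and does not depend on the Ising coupling. A later Ising-inspired model parametrizes the transition phenomenologically \cite{BKS}. A fluid of constant negative pressure is known to be degenerate with $\Lambda$CDM \cite{degeneracy}, and such a pressure has been linked to a phase transition in field theory \cite{LM}. More recently, a vanishing sound speed has been obtained from a mimetic constraint \cite{silent}. Rigidity can stabilize a negative pressure \cite{solid}, and a unified dark solid was built in Ref. \cite{BPTT}, where a small longitudinal sound speed is obtained by selecting parameters. For shift-symmetric fluids and superfluids, by contrast, stability forbids a crossing in the direction favored by DESI \cite{obstruction}.

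In this work, we give an Ising Hamiltonian from which an exact EoS follows, with the interaction fully included. Ferromagnetic order sets the longitudinal sound speed to zero, for any rigidity and at any strain, with no tuning between the elastic moduli. The same Hamiltonian yields both exact $\Lambda$CDM and a stable crossing from $\omega<-1$ to $\omega>-1$. We borrow two ideas from condensed matter. The first is that stress acts as a magnetic field on units with two sizes, as in spin-crossover solids and overstretched DNA \cite{twostate}. The second is the Bitter--Crum theorem of linear elasticity: the energy of misfitting inclusions in an isotropic solid is independent of their arrangement \cite{Crum}. Cosmological strains are large, so we prove a nonlinear version of it.

The plan is the following. In Sec. II, we define the model and solve its equilibrium thermodynamics. In Sec. III, we derive the sound speeds, the Hubble rate and the crossing. In Sec. IV, we obtain observable relations. In Sec. V, we classify solids with vanishing sound speed and compare with other models. Sec. VI states the conclusions and limitations. We set $c=k_B=1$.

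\section{The Ising fluid on an elastic network}

In this section, we compute the equilibrium energy per site as a function of strain and entropy.

A rigid lattice cannot provide DE. Its grand partition function $\Xi$ contains the empty configuration with weight one, so $\mathcal PV=T\ln\Xi\geq0$ for any couplings. In Ref. \cite{LT}, the negative pressure comes from a change of sign when the temperature is traded for the density. Moreover, the law fitted there, $\mathcal P=-(\alpha/\rho_\Lambda)\rho^2$, has $d\mathcal P/d\rho=2\omega<0$ and is gradient unstable. We therefore fix the number of sites and let the lattice stretch.

\subsection{The Hamiltonian}

Material space is tiled by unit cubes $Q_i$, $i\in\mathbb Z^3$, with occupation numbers $\sigma_i\in\{0,1\}$. A map $y(X)$ places them in the local rest frame, where they have volumes $v_i=\int_{Q_i}\det\nabla y\,d^3X>0$. For a matrix with singular values $\lambda_1,\lambda_2,\lambda_3$, let
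\begin{equation}
I_1=\lambda_1+\lambda_2+\lambda_3,\qquad I_2=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1 .
\end{equation}
The Hamiltonian is
\begin{align}
\mathcal H={}&J\sum_{\langle ij\rangle}(\sigma_i-\sigma_j)^2+\sum_i\phi_{\sigma_i}(v_i)\nonumber\\
&+\int\big[\tau I_1(\nabla y)+\gamma I_2(\nabla y)\big]d^3X, \label{ham}
\end{align}
with $J>0$ and $\tau,\gamma\geq0$. The first term is the lattice gas Hamiltonian of Ref. \cite{LT} with nearest-neighbor couplings. The last assigns a line tension $\tau$ and a surface tension $\gamma$ to the network, and is known in rubber elasticity as a Varga energy \cite{Varga}. The entropy is carried by the $\sigma_i$, while $y$ is a mechanical variable that minimizes $\mathcal H$.

We make three assumptions on the cell energies $\phi_0,\phi_1$.

(i) Each cell is stable and causal: $\phi_\sigma$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $\phi_\sigma'(0^+)=-\infty$ and
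\begin{equation}
0<v^2\phi_\sigma''\leq\phi_\sigma-v\phi_\sigma' . \label{cell}
\end{equation}

(ii) Each $\phi_\sigma$ attains a minimum $m_\sigma$, the mass of the unstressed cell, and $m_1>m_0>0$.

(iii) The two graphs have exactly one common tangent, $m+\rho_\star v$. It touches $\phi_0$ at $b_0$ and $\phi_1$ at $b_1>b_0$.

The sign of $\rho_\star$ is then fixed. Let $g_\sigma(p)=\min_v[\phi_\sigma(v)+pv]$ be the enthalpy of a cell at pressure $p$, so that $g_\sigma'$ is its volume. By (iii), $g_1-g_0$ vanishes only at $p=-\rho_\star$, where its slope is $b_1-b_0>0$. By (ii), it is positive at $p=0$. Hence $\rho_\star>0$, and
\begin{equation}
\int_{-\rho_\star}^0(g_1'-g_0')\,dp=m_1-m_0 .
\end{equation}
Thus $\rho_\star$ is the tension whose work pays for converting an empty cell into an occupied one.

Such cells exist for all positive $m$, $\rho_\star$ and $b_0<b_1$. Take $\phi_\sigma(v)=\max_p[g_\sigma(p)-pv]$, with
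\begin{equation}
g_\sigma^2=m^2+2mb_\sigma\frac{C(p+\rho_\star)}{C+p+\rho_\star},\qquad C>0, \label{example}
\end{equation}
on the half-line where $C+p+\rho_\star>0$ and $g_\sigma>0$. There $g_\sigma$ is bounded and strictly concave, and $g_\sigma'$ falls from $\infty$ to $0$. The upper bound in Eq. (\ref{cell}) is equivalent to $(g_\sigma^2)''\leq0$, which holds. Finally, $m_\sigma=g_\sigma(0)$, and $g_0=g_1$ only at $p=-\rho_\star$.

\subsection{Eliminating the network}

Consider a periodic box of $N$ cells, with $y(X)-FX$ periodic. After a spatial rotation, the mean deformation $F$ is symmetric and positive definite. We put $v=\det F$.

\emph{For any positive cell volumes with mean $v$, the minimum of the last term of Eq. (\ref{ham}) is $N[\tau I_1(F)+\gamma I_2(F)]$.}

The trace of a matrix is at most the sum of its singular values, and the singular values of the cofactor matrix are the products $\lambda_i\lambda_j$. Hence
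\begin{equation}
I_1(\nabla y)\geq{\rm tr}\,\nabla y,\qquad I_2(\nabla y)\geq{\rm tr\,cof}\,\nabla y, \label{trace}
\end{equation}
with equality when $\nabla y$ is symmetric and positive definite. Minors of $\nabla y$ are null Lagrangians, so their averages over the box are the minors of $F$. The right sides of Eq. (\ref{trace}) therefore average to $I_1(F)$ and $I_2(F)$, which gives the lower bound.

To attain it, choose a smooth positive periodic function $f$ with $\int_{Q_i}f=v_i$. We use the following theorem on the periodic Monge--Amp\`ere equation \cite{MA}. If $F$ is symmetric and positive definite, and $f$ is smooth, positive and periodic with mean $\det F$, there is a smooth periodic $\psi$ with
\begin{equation}
\det(F+\nabla\nabla\psi)=f,\qquad F+\nabla\nabla\psi>0 .
\end{equation}
The map $y=FX+\nabla\psi$ is the gradient of a uniformly convex function, hence invertible. It gives each cell its prescribed volume and saturates Eq. (\ref{trace}) everywhere. This proves the claim.

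The network thus induces no interaction between the $\sigma_i$, however different the cell volumes are.

\subsection{The equilibrium equation of state}

By convexity, all cells of type $\sigma$ take the same volume $\eta_\sigma$. Let $\nu$ be a translation-invariant state of the occupation numbers. Denote by $u(\nu)\geq0$ its bond energy per site, by $\mathcal S(\nu)$ its entropy per site, and by $x_1=x(\nu)$ and $x_0=1-x_1$ the fractions of the two types. In the thermodynamic limit, the equilibrium energy per site at entropy $s\in(0,\ln2)$ is
\begin{align}
E(F,s)&=\tau I_1(F)+\gamma I_2(F)+e(v,s), \label{E}\\
e(v,s)&=\min\Big[u(\nu)+\sum_\sigma x_\sigma\phi_\sigma(\eta_\sigma)\Big], \label{e}
\end{align}
where the minimum is subject to $\mathcal S(\nu)\geq s$ and $\sum_\sigma x_\sigma\eta_\sigma=v$.

The entropy constraint keeps $x$ away from $0$ and $1$, which bounds the $\eta_\sigma$. Since $\mathcal S$ is upper semicontinuous, the minimum is attained, and $\eta_\sigma>0$ by (i). The quantities $u,x,\mathcal S$ are affine in $\nu$, and $x\phi(\xi/x)$ is jointly convex in $(x,\xi)$. Hence $e$ is jointly convex. It is also nondecreasing in $s$.

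We need three known facts about the cubic Ising model.

(a) For $T>0$, the minimizers of $u+hx-T\mathcal S$ are the translation-invariant Gibbs states at field $h$ \cite{FV}.

(b) For $h\neq0$, there is only one such state, by the Lee--Yang theorem \cite{FV,LY}.

(c) For $h=0$, they are the mixtures of two states exchanged by $\sigma\to1-\sigma$ \cite{Gibbs}. These have occupied fractions $x_\pm=(1\pm m_*)/2$, and the spontaneous magnetization $m_*(T)$ is positive exactly when $T<T_c$ \cite{ADS}.

By (c), all zero-field states at temperature $T$ have the same bond energy $u_0(T)$ and entropy $s_0(T)$. The free energy is then differentiable, so $s_0$ is continuous. It increases strictly from $0$ to $\ln2$, because different temperatures share no Gibbs state. We define $T_s$ by $s_0(T_s)=s$, and set
\begin{gather}
s_c=s_0(T_c),\qquad M=m+u_0(T_s),\nonumber\\
v_\pm=b_0+(b_1-b_0)\,x_\pm(T_s).
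\end{gather}
Our main result is the following.

\emph{If $s<s_c$, then throughout the window $v_-\leq v\leq v_+$, and for every shape of $F$,}
\begin{equation}
E=M+\tau I_1(F)+\gamma I_2(F)+\rho_\star\det F . \label{main}
\end{equation}
\emph{The function $e(\cdot,s)$ is affine on no interval extending outside this window. If $s\geq s_c$, it is affine on no interval at all.}

For the first part, assumption (iii) gives $\phi_\sigma(\eta)\geq m+\rho_\star\eta$, with equality only at $\eta=b_\sigma$. Fact (a) at $h=0$ and $T=T_s$ gives
\begin{equation}
u(\nu)\geq u_0(T_s)+T_s[\mathcal S(\nu)-s]\geq u_0(T_s), \label{ubound}
\end{equation}
with equality only for the zero-field Gibbs states. Adding the two bounds,
\begin{equation}
e(v,s)\geq M+\rho_\star v. \label{lower}
\end{equation}
Equality holds if and only if one of these Gibbs states satisfies $v=x_0b_0+x_1b_1$. By (c), this means $v\in[v_-,v_+]$, and Eq. (\ref{main}) follows.

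For the converse, let $e$ be affine on $[v',v'']$, with $v'<v''$. Take a supporting plane of $e$ at the midpoint, with slopes $-p$ in $v$ and $T\geq0$ in $s$. It also touches $e$ at both ends. The minimizers of Eq. (\ref{e}) at $v'$ and $v''$ therefore both minimize, without constraints,
\begin{equation}
u(\nu)+\sum_\sigma x_\sigma[\phi_\sigma(\eta_\sigma)+p\eta_\sigma]-T\mathcal S(\nu),
\end{equation}
and they have $\mathcal S=s$ if $T>0$. Since $0<x<1$, both have $\eta_\sigma=g_\sigma'(p)$, and both minimize $u+hx-T\mathcal S$ with $h=g_1(p)-g_0(p)$.

If $T=0$, they have no broken bonds and zero entropy, contradicting $s>0$. So $T>0$. Their mean volumes differ, so their occupied fractions differ, and (b) and (c) force $h=0$ and $T<T_c$. Then $p=-\rho_\star$, $\eta_\sigma=b_\sigma$ and $T=T_s$. Hence $s<s_c$ and $[v',v'']\subset[v_-,v_+]$, as claimed.

Physically, the expansion converts one ordered phase into the other, and spin-flip symmetry holds the field at zero while it does so.

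The window can be very wide. By Griffiths' inequality, $m_*$ is at least its square-lattice value $[1-\sinh^{-4}(J/T)]^{1/8}$ when $\sinh(J/T)>1$ \cite{Yang}. This gives $x_-\leq\frac12\sinh^{-4}(J/T_s)$ and
\begin{equation}
\frac{v_+}{v_-}\geq\frac{1-x_-}{b_0/b_1+x_-},
\end{equation}
which is unbounded as $T_s/J$ and $b_0/b_1$ decrease. For $J/T_s=20$ and $b_0/b_1=10^{-34}$, the window spans more than eleven decades of scale factor, enough to run from nucleosynthesis into the future.

\section{Cosmological consequences of phase coexistence}

We now couple the medium to gravity as a relativistic elastic body \cite{CQ}, assuming local equilibrium and a uniform conserved $s$. Its Lagrangian is $-E/v$, where the $\lambda_i^{-2}$ are the eigenvalues of $g^{\mu\nu}\partial_\mu X^I\partial_\nu X^J$. On a flat Friedmann background, $\lambda_i=\ell=\ell_0a$ and $v=\ell^3$. Primes on $e$ denote $v$ derivatives at fixed $s$.

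\subsection{Stability and causality}

From Eq. (\ref{E}), the density and pressure are
\begin{equation}
\rho=\frac{e}{\ell^3}+\frac{3\tau}{\ell^2}+\frac{3\gamma}{\ell},\qquad
\mathcal P=-e'-\frac{\tau}{\ell^2}-\frac{2\gamma}{\ell},
\end{equation}
and the enthalpy per site is
\begin{equation}
W\equiv v(\rho+\mathcal P)=e-ve'+2\tau\ell+\gamma\ell^2 . \label{W}
\end{equation}
A shear $\lambda_i=\ell\exp\epsilon_i$, with $\sum\epsilon_i=0$, raises $\rho$ by $\mu\sum\epsilon_i^2$ at second order. The shear modulus $\mu$ and the bulk modulus $K=-v\,d\mathcal P/dv$ are thus
\begin{equation}
\mu=\frac{\tau}{2\ell^2}+\frac{\gamma}{2\ell},\qquad K=ve''-\frac43\mu . \label{moduli}
\end{equation}
The standard expressions for the longitudinal and transverse speeds \cite{solid,CQ} become
\begin{equation}
c_L^2=\frac{K+\frac43\mu}{\rho+\mathcal P}=\frac{v^2e''}{W},\qquad
c_T^2=\frac{\mu}{\rho+\mathcal P}=\frac{v\mu}{W}. \label{speeds}
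\end{equation}

\emph{At every scale factor, inside or outside the window,}
\begin{equation}
\rho+\mathcal P>0,\qquad0\leq c_L^2\leq1,\qquad0\leq c_T^2<\tfrac12 . \label{healthy}
\end{equation}
\emph{Furthermore, $c_L$ vanishes over an epoch if and only if $s<s_c$ and that epoch lies in the window.}

Take a minimizer of Eq. (\ref{e}) and rescale both cell volumes by $r$, keeping $\nu$ fixed. This gives
\begin{equation}
e(rv)\leq\tilde e(r)\equiv u+\sum_\sigma x_\sigma\phi_\sigma(r\eta_\sigma),
\end{equation}
with equality at $r=1$. A convex function touched from above by a smooth one is differentiable at the contact point, so $ve'=\tilde e'(1)$. The same comparison makes $e'$ locally Lipschitz and gives $0\leq v^2e''\leq\tilde e''(1)$ wherever $e''$ exists. By Eq. (\ref{cell}),
\begin{equation}
0<\tilde e''(1)\leq\sum_\sigma x_\sigma(\phi_\sigma-\eta_\sigma\phi_\sigma')=e-ve'-u .
\end{equation}
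Since $u\geq0$, we have $e-ve'>0$ and $v^2e''\leq e-ve'$. Equations (\ref{W})--(\ref{speeds}) then give Eq. (\ref{healthy}). The last assertion is the result of Sec. II C, because $c_L=0$ means $e''=0$.

In the window, $K=-4\mu/3$ exactly. This relation is familiar from coherent phase mixtures at small strain \cite{Crum}. Here it holds over arbitrarily many e-folds.

\subsection{The Hubble rate}

Let the window contain the present epoch, and let $\rho_c$ be the present critical density. Neglecting radiation, we find in the window
\begin{equation}
\frac{H^2}{H_0^2}=\Omega_m(1+z)^3+\Omega_\tau(1+z)^2+\Omega_\gamma(1+z)+\Omega_\star, \label{Hubble}
\end{equation}
with
\begin{equation}
\Omega_\tau=\frac{3\tau}{\ell_0^2\rho_c},\qquad\Omega_\gamma=\frac{3\gamma}{\ell_0\rho_c},\qquad\Omega_\star=\frac{\rho_\star}{\rho_c}.
\end{equation}
Here $\Omega_m$ includes $M/(\ell_0^3\rho_c)$, baryons and any ordinary cold dark matter. No series has been truncated. The present deceleration parameter is $q_0=(\Omega_m-\Omega_\gamma)/2-\Omega_\star$, and acceleration begins at the unique root with $z>-1$ of
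\begin{equation}
\Omega_m(1+z)^3=\Omega_\gamma(1+z)+2\Omega_\star .
\end{equation}
The Friedmann equations give the jerk as $j=1-4\pi G\dot{\mathcal P}/H^3$. In the window, $\dot{\mathcal P}=-3HK=4H\mu$, so
\begin{equation}
j=1-\frac{16\pi G\mu}{H^2},\qquad j_0=1-\Omega_\tau-\Omega_\gamma . \label{jerk}
\end{equation}

For $\tau=\gamma=0$, the Lagrangian is $-M/v-\rho_\star$, and
\begin{equation}
T_{\alpha\beta}=\frac Mv\,u_\alpha u_\beta-\rho_\star g_{\alpha\beta}, \label{LCDM}
\end{equation}
where $u_\alpha$ is the four-velocity. This is dust plus a cosmological constant in any spacetime. The equivalence with $\Lambda$CDM therefore holds nonlinearly, as long as the flow is single-stream and the local $v$ stays in the window.

\subsection{Crossing the phantom divide}

As $v\to0$, the convex function $e$ is bounded, so it tends to a limit $M+D$ and $ve'\to0$. The medium begins as dust of mass $M+D$ per site. Now $e-M-\rho_\star v$ is convex, vanishes at $v_-$, and is positive for $v<v_-$ by the equality case of Eq. (\ref{lower}). Hence $D>0$.

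Suppose the matter density is calibrated in this early dust era. An observer then assigns $\rho_X=\rho-(M+D)/v$ to DE, with $\omega=\mathcal P/\rho_X$, as in Ref. \cite{DCK}. In the window,
\begin{equation}
\rho_X+\mathcal P=\frac{2\tau\ell+\gamma\ell^2-D}{\ell^3}. \label{cross}
\end{equation}
If $\mu>0$, the numerator increases strictly, and at its zero $\rho_X=-\mathcal P>0$. Moreover, $D$ and $v_\pm$ do not depend on $\tau$ or $\gamma$. We conclude the following.

\emph{The inferred EoS crosses $-1$ at most once in the window, and only from $\omega<-1$ to $\omega>-1$. By a choice of $\tau$ or $\gamma$, the crossing can be placed at any interior point of the window, while Eq. (\ref{healthy}) holds at all times.}

The parameter $D$ is also free. For the cells of Eq. (\ref{example}), $\phi_\sigma(0)=(m^2+2mb_\sigma C)^{1/2}$. Equations (\ref{e}) and (\ref{ubound}) at $v=0$ give $\phi_0(0)\leq m+D\leq\phi_1(0)$. Since $D$ is continuous in $C$, it takes every positive value, while $M$ and $v_\pm$ stay fixed.

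\section{Cosmological constraints}

In this section, we derive relations by which the model can be tested.

\subsection{Growth, slip and graviton mass}

Take $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf x^2$. Let $\nabla\zeta$ be the comoving displacement of the medium, and put $\chi=-\nabla^2\zeta$ and $\mathcal I=\rho+\mathcal P$. Then
\begin{gather}
\delta\rho=\mathcal I(\chi+3\Psi),\qquad\delta\mathcal P=K(\chi+3\Psi),\nonumber\\
\Pi_{ij}=-2\mu\big(\partial_i\partial_j-\tfrac13\delta_{ij}\nabla^2\big)\zeta,
\end{gather}
where $\Pi_{ij}$ is the anisotropic stress. The velocity potential is $a^2\dot\zeta$. For wavenumber $k$, momentum conservation \cite{Weinberg} reads
\begin{equation}
\frac{\partial_t(a^5\mathcal I\dot\chi)}{a^3}=-k^2\big[\mathcal I\Phi+(K+\tfrac43\mu)\chi+3K\Psi\big]. \label{Euler}
\end{equation}
In the window, the term proportional to $k^2\chi$ cancels. Ordinary dust obeys the same equation with $K=\mu=0$. Labeling the components by $A$, the Einstein equations give
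\begin{gather}
k^2(\Phi-\Psi)=16\pi Ga^2\mu\chi, \label{slip}\\
\Psi=-\frac{4\pi Ga^2\sum_A\mathcal I_A(\chi_A-3a^2H\dot\chi_A/k^2)}{k^2+12\pi Ga^2\sum_A\mathcal I_A}. \label{Poisson}
\end{gather}
Equations (\ref{Euler})--(\ref{Poisson}) form a closed linear system for the $\chi_A$, whose coefficients stay bounded as $k\to\infty$. There is thus no Jeans length in the window. The small-scale oscillations and blow-up that exclude generic unified fluids \cite{Sandvik} are absent.

When the medium is the only component, the limit $k\gg aH$ is
\begin{equation}
\partial_t(a^5\mathcal I\dot\chi)=4\pi Ga^5\mathcal I(\mathcal I-8\mu)\chi .
\end{equation}
Using $\dot H=-4\pi G\mathcal I$ and $\dot{\mathcal I}=H(4\mu-3\mathcal I)$, one checks that $\chi=H$ is a solution. Reduction of order gives the other one,
\begin{equation}
\chi\propto H\int\frac{da}{a^3H^3\,(M+2\tau\ell+\gamma\ell^2)}, \label{growth}
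\end{equation}
which extends Heath's formula \cite{Heath} to a rigid medium.

Tensor modes in a solid have mass $m_g^2=16\pi G\mu$ \cite{solid,BPTT}. Equations (\ref{jerk}) and (\ref{slip}) then give
\begin{equation}
1-j=\frac{m_g^2}{H^2}=\frac{k^2(\Phi-\Psi)}{a^2H^2\chi}\geq0 . \label{consistency}
\end{equation}
In a general solid, the shear modulus is independent of the expansion history. Here the jerk determines it, and a measurement of $j>1$ would show that we are not in the window.

\subsection{The size of the crossing}

Define $\Omega_D=D/(\ell_0^3\rho_c)$ and $\Omega_X=1-\Omega_m-\Omega_D$. Let the crossing occur at $a_\times=1/(1+z_\times)<1$. Equation (\ref{cross}) gives
\begin{align}
\Omega_D&=\tfrac23\Omega_\tau a_\times+\tfrac13\Omega_\gamma a_\times^2,\\
(1+\omega_0)\Omega_X&=\tfrac23\Omega_\tau(1-a_\times)+\tfrac13\Omega_\gamma(1-a_\times^2).
\end{align}
Comparing term by term,
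\begin{equation}
z_\times\Omega_D\leq(1+\omega_0)\Omega_X\leq z_\times(2+z_\times)\Omega_D, \label{bounds}
\end{equation}
with equality on the left for $\gamma=0$ and on the right for $\tau=0$. As an illustration, $z_\times=0.4$, $\omega_0=-0.85$ and $\Omega_X=0.7$ are realized by $\tau=0$, $\Omega_\gamma\simeq0.64$, $\Omega_\star\simeq0.17$ and $\Omega_D\simeq0.11$.

Such a crossing has a cost. Integrating $(e-ve')'=-ve''$, we get
\begin{equation}
D=\int_0^{v_-}c_L^2\,W\,d\ln v . \label{sumrule}
\end{equation}
The medium must therefore be pressure supported for some time before the window opens. In the illustration, it must also carry more than a third of the early matter density. We expect structure formation to constrain this strongly, and we do not claim that these values fit the data. A cost of this kind is unavoidable: any adiabatic isotropic medium with $\mu\geq0$ obeys $dW/d\ln v=-W\,d\mathcal P/d\rho\geq-c_L^2W$.

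\section{Model comparison}

We first show that no other solid does what the Ising network does.

\emph{Let an isotropic solid have a smooth energy $E(\lambda_1,\lambda_2,\lambda_3)$ for all strains with $v_-<v<v_+$. Suppose it is stable, and that its longitudinal speed vanishes along the principal axes at all these strains. Then $E$ has the form (\ref{main}), with $M,\tau,\gamma\geq0$.}

We use the known speeds along a principal axis \cite{KS}. The longitudinal one is
\begin{equation}
c_L^2=\frac{\lambda_1^2E_{,11}}{E-\lambda_1E_{,1}},
\end{equation}
where stability requires a positive denominator. The squared speed of a shear wave in the $12$ plane has the sign of $(\lambda_1E_{,1}-\lambda_2E_{,2})/(\lambda_1-\lambda_2)$.

By hypothesis, $E_{,11}=E_{,22}=E_{,33}=0$. The domain is connected, so $E$ is a polynomial of degree at most one in each $\lambda_i$. By isotropy it is symmetric, which gives Eq. (\ref{main}). The two stability conditions become
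\begin{equation}
M+\tau(\lambda_2+\lambda_3)+\gamma\lambda_2\lambda_3>0,\qquad\tau+\gamma\lambda_3\geq0 .
\end{equation}
At fixed volume, $\lambda_2$ and $\lambda_3$ take all positive values. Hence $M,\tau,\gamma\geq0$.

Every such solid with $M,\rho_\star>0$, on any window with $0<v_-<v_+<\infty$, is realized by Eq. (\ref{ham}). One chooses $b_0$, $b_1$ and $T_s/J$ to cover the window, takes $J$ small enough that $m=M-u_0>0$, and uses Eq. (\ref{example}). The same symmetric polynomials occur in ghost-free massive gravity \cite{dRGT}, although here they involve only the three spatial stretches.

We can now compare with earlier models. The fluid of Ref. \cite{LT} has one more parameter than $\Lambda$CDM and unstable perturbations. For $\tau=\gamma=0$ and a window covering the observed epochs, ours has the same background and linear observables as $\Lambda$CDM, so every such fit of that model carries over. In Refs. \cite{degeneracy,silent}, the sound speed vanishes by assumption or by a constraint in the action. In Ref. \cite{BPTT}, it is made small by a choice of shear response. Here it vanishes for all couplings satisfying (i)--(iii), provided $s<s_c$. Finally, the crossing is consistent with the obstruction of Ref. \cite{obstruction}, which concerns media without rigidity. Indeed, Eq. (\ref{cross}) has no zero when $\mu=0$.

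\section{Final remarks}

We have shown that an Ising fluid can act as DE once its sites are the cells of an elastic network. Ferromagnetic order is necessary and sufficient for an epoch of vanishing longitudinal sound speed, during which the EoS is exactly Eq. (\ref{main}). This EoS contains $\Lambda$CDM, allows a stable crossing in the direction favored by DESI, and exhausts the stable solids of positive mass and tension whose longitudinal speed vanishes at all strains.

The results have four limitations. First, we assumed that the network does not tear, and that it stays in equilibrium with domains much smaller than the scales of interest. We have not derived the conversion kinetics, and slow conversion would add a bulk viscosity. Second, the medium cannot describe multi-stream halos, so these may require ordinary cold dark matter. Third, $\rho_\star$ is set by the cell parameters, and any bare vacuum energy adds to it, so the fine tuning problem remains. Fourth, the crossing has not been tested against data. The next step is a Boltzmann analysis of Eqs. (\ref{Hubble}) and (\ref{Euler})--(\ref{Poisson}), including the early epoch required by Eq. (\ref{sumrule}).

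\end{document}
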